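\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent \emph{Proof.}\ }{\hfill $\Box$\vspace{1em}}

\title{Schnyder woods for triangulations of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Schnyder woods are known to exist for triangulations of the plane and
  of the torus. Gon\c{c}alves, Knauer and L\'ev\^eque extended the
  definition to all orientable surfaces and conjectured that every
  triangulation of positive genus has one. We prove this conjecture.
  The main tool is a Brooks-type theorem on extending a partial
  Schnyder wood across a subsurface. We also disprove two related
  conjectures: the one on essentially $3$-connected maps fails in every
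  genus $g\geq 2$, and the one of Despr\'e, Gon\c{c}alves and
  L\'ev\^eque on oriented cycles of the dual fails in every genus
  $g\geq 3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All surfaces in this paper are oriented. A \emph{map} is a graph drawn
on a closed surface so that each face is an open disk. By a
\emph{triangulation} we mean a map whose faces have size three and whose
lift to the universal cover is a simple graph. So loops and multiple
edges may occur, but no loop is contractible and no two parallel edges
are homotopic. The letters $n$, $m$, $f$ and $g$ stand for the numbers
of vertices, edges and faces of a map and for its genus.

Schnyder~\cite{Sch89} showed that the inner edges of a planar
triangulation can be oriented and $3$-colored so that the same pattern,
with three outgoing edges, appears around all inner vertices. These
\emph{Schnyder woods} are a basic tool for drawing, counting and
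encoding planar maps (see for instance~\cite{PS06}). Gon\c{c}alves and
L\'ev\^eque~\cite{GL13} proved that they exist on the torus. This led
Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL15} to a bijection and
an optimal code for toroidal triangulations (see also~\cite{FL18}).

In genus $g\geq 2$ there are $3n+6(g-1)$ edges, too many for outdegree
three. Castelli Aleardi, Fusy and Lewiner~\cite{CFL09} deal with this by
relaxing the local rule around some special edges. Gon\c{c}alves, Knauer
and L\'ev\^eque~\cite{GKL15} keep the rule everywhere, but let the
pattern wind several times around a vertex. They conjectured that every
triangulation of positive genus has a Schnyder wood in this
sense~\cite[Conjecture~2.14]{GKL15}. Several partial results are known.
Albar, Gon\c{c}alves and Knauer~\cite{AGK14}, proving a conjecture of
Bar\'at and Thomassen~\cite{BT06}, showed that a simple triangulation of
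positive genus has an orientation whose outdegrees are positive
multiples of three. Such an orientation need not be colorable.
Suagee~\cite{Sua21} obtained Schnyder woods when all non-contractible
cycles are long enough, and experiments in higher genus are reported
in~\cite{CFKP25}.

Our main result, Theorem~\ref{th:main}, is the full conjecture: every
triangulation of positive genus has a Schnyder wood. In particular, on
orientable surfaces the theorem of~\cite{AGK14} extends to non-simple
triangulations.

We view a Schnyder wood as the choice of one state out of three for each
face, subject to two conditions. The first is that a face forbids one
state to each of its neighbors. This is a correspondence coloring of the
cubic dual graph, and the analogues of the theorems of Brooks and Gallai
are known for such colorings~\cite{BKP17}. The second condition is that
no vertex is a sink. This is where the difficulty lies, since the
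condition depends on the topology: no triangulation of the sphere
satisfies it. We prove a theorem of Gallai's type that takes both
conditions into account. It shows that a subsurface on which a partial
solution cannot be completed has genus zero and very special boundary
conditions. It then suffices to start from a strip of faces whose
complement is not of this kind.

Some of our operations have appeared before. Removing all faces around a
boundary vertex is the shelling step of canonical
orderings~\cite{FPP90}, used on surfaces in~\cite{CFL09}. Keeping two
edges at a vertex for a later correction goes back to~\cite{BT06}, and
the proof of~\cite{AGK14} also starts from a thin non-contractible
submap. Our structure theorem is similar in spirit to the description of
triangularly connected graphs that are not
$\mathbb{Z}_3$-connected~\cite{FLXZZ08}.

Two other conjectures were made on this subject, and we show that both
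are false. The first extends the existence of Schnyder woods to all
essentially $3$-connected maps~\cite[Conjecture~2.15]{GKL15}. The second
asks for an orientation as in~\cite{AGK14} whose dual has no oriented
non-contractible cycle~\cite[Conjecture~1]{DGL15}.

Section~\ref{sec:labelings} translates Schnyder woods into labelings.
In Section~\ref{sec:patches}, we state the structure theorem and derive
its consequences. It is proved in Section~\ref{sec:blocked}, with the
operations of Section~\ref{sec:fans}. The main theorem follows in
Section~\ref{sec:main}. The counterexamples are given in
Sections~\ref{sec:maps} and~\ref{sec:dual}.

\section{Schnyder woods and labelings}
\label{sec:labelings}

Colors and labels are elements of $\mathbb{Z}_3$.
Following~\cite{GKL15}, a \emph{Schnyder wood} of a triangulation of
positive genus is an orientation and coloring of its edges such that, at
each vertex:
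\begin{itemize}
\item the outdegree is a positive multiple of three;
\item the outgoing edges have colors $0,1,2,\ldots,0,1,2$ in
  counterclockwise order;
\item an incoming edge lying between consecutive outgoing edges of
  colors $i$ and $i+1$ has color $i+2$.
\end{itemize}

Each face has three \emph{angles} and three \emph{sides}, and each edge
consists of two sides glued together. Sides are directed
counterclockwise around their face. To \emph{label} a face is to write
$0,1,2$ on its angles in counterclockwise order. The three ways to do so
differ by adding a constant. A side takes the label of the opposite
angle. Thus:
\begin{equation}
\label{eq:sides}
\text{at an angle labeled $c$, the entering side has label $c+1$
  and the leaving side has label $c+2$.}
\end{equation}
A labeling is \emph{proper} on an edge if the two sides of this edge
have different labels. A vertex is \emph{satisfied} if two of its angles
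have different labels. A vertex carrying a loop has two angles in the
same face, so it is satisfied by every labeling of all the faces.

The \emph{jump} at an end of an edge is the increase of the angle label
when the edge is crossed counterclockwise around this end. The next
lemma is the correspondence of~\cite{GKL15}, in the case of
triangulations.

\begin{lemma}
\label{lem:jumps}
The two jumps of an edge are $0$ and $1$ if the labeling is proper on
it, and $2$ and $2$ otherwise. A triangulation has a Schnyder wood if
and only if it has a labeling that is proper on all edges and satisfies
all vertices.
\end{lemma}

\begin{proof}
  Let the face on the left of an edge $uv$ have labels $i,i+1$ at $u,v$,
  and the face on the right have labels $j+1,j$ at $u,v$. The side
  labels are $i+2$ and $j+2$, and the jumps are $i-j-1$ and $j-i-1$.
  This gives the first statement. Given a proper labeling, orient each
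  edge away from the end with jump $1$ and color it with the label at
  its other end. The three rules then hold at every satisfied vertex.
  Conversely, given a Schnyder wood, label by $i+2$ the angles between
  consecutive outgoing edges of colors $i$ and $i+1$.
\end{proof}

We use three known results.

\begin{theorem}[\cite{Sch89}]
\label{th:plane}
Consider a simple plane triangulation with outer vertices $v_0,v_1,v_2$
in counterclockwise order. Its inner faces have a labeling that is
proper on the inner edges, satisfies the inner vertices, and gives label
$i$ to all inner angles at $v_i$.
\end{theorem}

\begin{theorem}[\cite{GL13}]
\label{th:torus}
Every triangulation of the torus has a Schnyder wood.
\end{theorem}

\begin{theorem}[\cite{Tut63}]
\label{th:tutte}
The cycle space over $\mathbb{Z}_2$ of a simple $3$-connected graph is
generated by the induced cycles whose vertices can be deleted without
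disconnecting the graph.
\end{theorem}

\section{Patches}
\label{sec:patches}

Let $G$ be a triangulation of positive genus. Take some faces of $G$ as
disjoint triangles and glue some of the pairs of sides that are glued in
$G$. If the result is connected and has an unglued side, we call it a
\emph{patch}. A patch is a compact surface with non-empty boundary. Its
vertices are defined by its own gluings, so a vertex of $G$ may give
several boundary vertices. A patch homeomorphic to a disk is simply
called a \emph{disk}.

\begin{lemma}
\label{lem:disk}
A disk has at least three boundary sides, and its graph is simple.
\end{lemma}

\begin{proof}
  The boundary of a disk gives a contractible closed walk of $G$. If
  this walk has length at most two, it must go back and forth along one
  edge, and then $G$ is a sphere. A cycle of length at most two in a
  disk would itself bound a disk.
\end{proof}

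In particular no face is glued to itself and no interior vertex has
degree two. We say that $G$ is \emph{reduced} if every disk with three
boundary sides is a single face. In that case every $3$-cycle of a disk
bounds a face, so the ends of a boundary side of a disk have only one
common neighbor. \emph{Until the end of Section~\ref{sec:blocked}, $G$
is assumed to be reduced.}

A vertex of a patch $B$ is \emph{active} if it is interior and carries
no loop, and \emph{passive} otherwise. A \emph{chord} is an interior
edge with both ends passive. Cutting all the chords splits $B$ into
patches called its \emph{cells}. The interior vertices of the cells are
exactly the active vertices of $B$, and a cell has no chord. In a cell
that is not a single face, every face has an active vertex. Let
$\Gamma(B)$ be the connected multigraph with one node per cell and one
edge per chord. Its loops and pairs of parallel edges count as cycles.

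A \emph{constraint} on $B$ gives a forbidden label $a(e)$ to each
boundary side $e$. Sometimes we leave a boundary side \emph{free}, that
is, without a forbidden label. A \emph{solution} is a labeling of $B$
that is proper on the interior edges, avoids the forbidden labels, and
satisfies the active vertices. We say that $B$ is \emph{blocked} if it
has no free side and no solution. The \emph{slope} of a boundary vertex
$v$ is
$$\tau(v)=a(\text{boundary side leaving }v)-a(\text{boundary side
  entering }v)\in\mathbb{Z}_3.$$

Solutions are built step by step. A labeling of a set $M$ of faces of
$B$ is \emph{admissible} if it is proper on the edges with both sides in
$M$, avoids the forbidden labels, and already satisfies all active
vertices incident to $M$. The other faces form a disjoint union $B-M$ of
patches, in which passive vertices remain passive. Their \emph{old}
boundary sides keep their constraint, and on each \emph{new} boundary
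side we forbid the label of the side of $M$ that faces it. Solutions of
these patches then complete the labeling of $M$ into a solution of $B$.

Here is the structure theorem.

\begin{theorem}
\label{th:blocked}
Let $B$ be a blocked patch. Then:
\begin{itemize}
\item[(i)] every cell of $B$ is a disk;
\item[(ii)] every cell that lies on a cycle of $\Gamma(B)$ is a single
  face;
\item[(iii)] if $B$ has no chord, then its slopes are all equal to $0$
  or all equal to $2$.
\end{itemize}
\end{theorem}

By (ii), the graph $\Gamma(B)$ of a blocked patch has no loop. The proof
of Theorem~\ref{th:blocked} is an induction that uses consequences of
the theorem for smaller patches, so we derive these first.

\begin{lemma}
\label{lem:tools}
Suppose that Theorem~\ref{th:blocked} holds for patches with at most $N$
faces, and let $B$ be such a patch.
\begin{itemize}
\item[(a)] If $B$ has a free side, then it has a solution.
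\item[(b)] If $B$ is blocked, then each boundary vertex of slope $1$ is
  incident to a chord.
\item[(c)] Let $a$ be a constraint and $S$ a non-empty proper subset of
  the boundary sides. Let $a_r$ be obtained from $a$ by adding $r$ on
  $S$. Then $B$ has a solution for one of $a_0,a_1,a_2$.
\item[(d)] If $B$ is blocked, then the cycles of $\Gamma(B)$ are
  pairwise disjoint and $B$ has genus zero.
\item[(e)] If $B$ is a blocked disk, then its cells $D$ can be given
  values $\tau_D\in\{0,2\}$ such that $\tau(v)=\sum_{D\ni v}\tau_D$ for
  each boundary vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
  (a) Forbid arbitrary labels on the free sides. We are done unless this
  blocks $B$, so we may assume that the cells are disks and that
  $\Gamma(B)$ has no loop. A cell with a free side has a solution
  by~(iii), because its constraint can be completed so that some slope
  is $1$. Now label the cells by decreasing distance in $\Gamma(B)$ from
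  a cell containing a free side of $B$. Each of them has a free side
  when its turn comes.

  (b) A boundary vertex incident to no chord lies in a single cell $D$.
  Label the components of $B-D$ by~(a), leaving free the sides that face
  $D$. Then $D$ is blocked, and the vertex has the same slope in $D$ as
  in $B$. Apply~(iii).

  (c) Consider a smallest counterexample. By~(b), the two sides at a
  boundary vertex incident to no chord are both in $S$ or both outside
  $S$, since otherwise its slope would take all three values. So $B$ is
  not a disk without chords, and hence it has several cells. Choose a
  cell $D$ such that $B-D$ is connected. Either $D$ is attached by a
  single chord, or it lies on a cycle of $\Gamma(B)$ and is a face with
  at most one side on the boundary of $B$. In both cases, the boundary
  sides of $B$ that lie in $D$ are all in $S$ or all outside $S$.

  By~(a), take a solution of $D$ for $a_0$, with its chords left free.
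  If $D$ has a side in $S$, add $r$ to this solution when dealing with
  $a_r$, and put the new sides of $B-D$ in $S$. Otherwise use the same
  solution for all $r$, and leave the new sides outside $S$. Then $B-D$
  is a smaller counterexample.

  (d) The nodes on cycles have degree at most three. So if two cycles
  meet, there is a face $D$ whose three sides are chords lying on
  cycles. Then $B-D$ is connected. Its three new sides and its old sides
  satisfy the hypothesis of~(c), so one of the three labelings of $D$
  extends to $B$, a contradiction. Hence the cycles are disjoint. After
  removing a small disk around each passive interior vertex, $B$
  consists of disks and annuli glued along boundary arcs in the pattern
  of a tree. So its genus is zero.

  (e) If there is no chord, this is~(iii). Otherwise, since a disk has
  no loop, a chord $e$ joins two boundary vertices and splits $B$ into
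  two disks. By~(a), both have solutions when $e$ is free. As $B$ is
  blocked, all these solutions give the same label to their side of $e$.
  Forbidding this label blocks both disks. At each end of $e$, the slope
  in $B$ is the sum of the slopes in the two disks, and we conclude by
  induction.
\end{proof}

\section{Fans}
\label{sec:fans}

In this section $B$ is a patch with a single cell $R$, and $R$ is not a
face. So $B$ is obtained from $R$ by gluing some pairs of boundary
sides, possibly none. We describe three ways to start a solution.

Let $v$ be a boundary vertex of $R$. Let $e_0,\ldots,e_k$ be the edges
of $R$ at $v$ in counterclockwise order, from the boundary side leaving
$v$ to the one entering $v$, and let $x_0,\ldots,x_k$ be their other
ends. Then $k\geq 2$ and $x_1,\ldots,x_{k-1}$ are active. If the face
$vx_{i-1}x_i$ has label $c$ at $v$, then it has label $c+1$ at
$x_{i-1}$, label $c+2$ at $x_i$, and label $c$ on the side $x_{i-1}x_i$.
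So giving label $c$ to two consecutive angles at $v$ is proper on the
edge between them and satisfies the other end of this edge.

\paragraph{Open fans.}
Suppose that $x_1,\ldots,x_{k-1}$ are distinct. Then $e_0$ is not a
loop, since otherwise the face on $e_0$ would either give $x_1=x_{k-1}$
with $k>2$, or be glued to itself. The \emph{open fan} at $v$ is the set
$M$ of the $k$ faces at $v$, with label $c$ at $v$. Its \emph{link} is
the path $x_0\cdots x_k$, which is a cycle when $x_0=x_k$. Each of $e_0$
and $e_k$ excludes at most one value of $c$, and they get different
labels, so some value of $c$ is admissible. Removing $M$ pushes the
boundary onto the link, so $R-M$ is homeomorphic to $R$.

\paragraph{Closed fans.}
Otherwise, choose $1\leq i<j\leq k-1$ with $x_i=x_j$ and $j-i$ minimum.
The faces between $e_i$ and $e_j$, with label $c$ at $v$, form a
\emph{closed fan} $M$. Its \emph{link} is the cycle $x_i\cdots x_j$. The
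vertex $x_i=x_j$ has label $c+1$ in the first face and $c+2$ in the last
one, and $M$ has no side on the boundary of $R$. So all three values of
$c$ are admissible. Once $M$ is removed, the link is a whole boundary
component, and $e_i,e_j$ give two consecutive boundary sides that meet
at a second copy of $x_i$. Hence each of $R-M$ and $B-M$ has at most two
components, one along the link and one along $e_i$ and $e_j$.

\paragraph{Double fans.}
Suppose that $R$ is a disk. It has at least four sides. Let $p,u,w,s$ be
consecutive boundary vertices, in the direction of the sides, and let
$t=uwx$ be the face on the side $uw$. The \emph{double fan} at $uw$ is
the set $M$ of the faces other than $t$ that are incident to $u$ or $w$,
with label $c$ at $u$ and $w$. Since $x$ is the only common neighbor of
$u$ and $w$, the sides of $M$ opposite to $u$ and $w$ form a path from
$p$ to $s$, again called the \emph{link}, and $R-(M\cup\{t\})$ is a
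disk.

The sides of the link have label $c$, and the sides $pu$ and $ws$ have
labels $c+1$ and $c+2$. All inner vertices of the link are satisfied,
including $x$, so some value of $c$ is admissible. Moreover $M$ forbids
$c+1$ on the side of $t$ entering $x$ and $c+2$ on the side of $t$
leaving $x$. By~(\ref{eq:sides}), both conditions exclude the same
labeling of $t$. Two labelings of $t$ remain, so
\begin{equation}
\label{eq:slack}
\text{$t$ can be labeled last, whatever label is forbidden on its
  side $uw$.}
\end{equation}

\section{Structure of blocked patches}
\label{sec:blocked}

We now prove Theorem~\ref{th:blocked}. Suppose that it fails, and let
$B$ be a counterexample with as few faces as possible. Then
Theorem~\ref{th:blocked} and Lemma~\ref{lem:tools} apply to all patches
with fewer faces.

\begin{lemma}
\label{lem:onecell}
The patch $B$ has a single cell.
\end{lemma}

\begin{proof}
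  Suppose that $B$ has several cells. Then (iii) is void, and we show
  that (i) and (ii) hold. Let $D$ be a cell. Label the components of
  $B-D$ by Lemma~\ref{lem:tools}(a). What remains is a smaller blocked
  patch whose only cell is $D$. So $D$ is a disk and $\Gamma(B)$ has no
  loop at $D$.

  Suppose that $D$ lies on a cycle of $\Gamma(B)$ and has $k\geq 4$
  sides. Some component $W$ of $B-D$ faces $\ell\geq 2$ of these sides.
  Fix solutions of the other components. Each solution of $W$, with the
  $\ell$ sides free, gives a constraint that blocks $D$. This constraint
  has constant slope $0$ or $2$. On the other hand, by
  Lemma~\ref{lem:tools}(a), $W$ still has a solution if we forbid labels
  of our choice on at most $\ell-1$ of the $\ell$ sides. We get a
  contradiction by choosing them so as to exclude all constraints of
  constant slope $0$ or $2$.

  If $\ell=k$, forbid $0,1,2$ in front of three consecutive sides of
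  $D$. This works because, for $\sigma\in\{0,2\}$ and any $b$, the
  equation $b+\sigma i=i$ has a solution $i\in\mathbb{Z}_3$. If
  $\ell<k$, the constraint is already fixed on some side of $D$, so
  there is at most one candidate for each of the two slopes. When
  $\ell\geq 3$, exclude each candidate on a different side. When
  $\ell=2$, two of the $k-2$ fixed sides are at distance one or two
  along the boundary of $D$. They determine the slope, so there is at
  most one candidate to exclude.
\end{proof}

Let $R$ be the cell of $B$.

\begin{lemma}
\label{lem:celldisk}
The cell $R$ is a disk.
\end{lemma}

\begin{proof}
  Suppose not. A \emph{collar} is a set of faces of $R$ forming an
  annulus between a boundary component of $R$ and a cycle of active
  vertices, called the \emph{rim}, such that each interior edge of the
  annulus joins this component to the rim. Active vertices carry no
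  loop, so a rim has at least two vertices.

  \begin{claim}
  \label{cl:collar}
  For each boundary vertex $v$ of $R$, there is a collar whose rim
  consists of neighbors of $v$.
  \end{claim}

  \begin{proof}
    Let $M$ be an open or closed fan at $v$, and let $L$ be the set of
    vertices of its link that are active in $R$. We first find a blocked
    component $B'$ of $B-M$ that contains the link, such that the
    corresponding component $R'$ of $R-M$ is not a disk. If $M$ is open,
    take any admissible value of $c$, with $B'=B-M$ and $R'=R-M$.

    Suppose that $M$ is closed. Changing $c$ adds a constant to the
    constraint on the new sides and leaves the old sides unchanged. So
    $B-M$ is not connected, by Lemma~\ref{lem:tools}(c). Let $B'$ be its
    component along the link and $B''$ the other one. If $B''$ has an
    old boundary side, then it has a solution for some $c$ by
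    Lemma~\ref{lem:tools}(c). Otherwise its boundary is a single cycle
    of length two. Then it has positive genus by Lemma~\ref{lem:disk},
    and it has a solution by Lemma~\ref{lem:tools}(d). In both cases
    $B'$ is blocked for some $c$. Moreover $R'$ is not a disk, since
    otherwise $R'\cup M$ would be a disk with two sides.

    The patch $B'$ is obtained from $R'$ by gluing sides whose ends are
    passive. So $\Gamma(R')$ is a spanning subgraph of $\Gamma(B')$.
    Hence the cells of $R'$ are disks, the cycles of $\Gamma(R')$ are
    disjoint and consist of single faces, and $R'$ has genus zero. Since
    $R'$ is not a disk, $\Gamma(R')$ has a cycle $Y$. We show that $Y$
    is the required collar.

    The closed curve running through the faces of $Y$ separates $R'$.
    Call \emph{near} the part containing the link, and \emph{far} the
    other part. Each face of $Y$ has a \emph{third side} that the curve
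    does not cross. Both parts contain third sides, since otherwise $Y$
    would surround a passive interior vertex of $R'$, and there is none.
    As $R$ has no chord, each chord of $R'$ has an end in $L$. It
    follows that the far third sides are not chords. So they are
    boundary sides, and they form a boundary component of $R$. It also
    follows that the near ends of the crossed chords are in $L$. So the
    near third sides form a closed walk with vertices in $L$.

    Each third side is a boundary side or a bridge of $\Gamma(R')$,
    because the cycles are disjoint. Suppose that the walk passes twice
    through a vertex $y$. Turning around $y$ in $R'$, we then leave $Y$
    and enter it again, necessarily by the same bridge. This chord is a
    loop at $y$, which is impossible since $y\in L$. So the walk is a
    cycle and $Y$ is a collar.
  \end{proof}

  Let $Y$ be a collar. Call a face of $Y$ \emph{outer} if it has a side
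  on the boundary of $R$. No two outer faces are consecutive in $Y$:
  otherwise the boundary vertex between them would have only one active
  neighbor, contradicting Claim~\ref{cl:collar}. Give each non-outer
  face of $Y$ the label $c$ at its boundary vertex. As in
  Section~\ref{sec:fans}, this labeling is proper, it satisfies all
  vertices of the rim, and it gives label $c$ to the sides along the
  rim. Each outer face is in the position of the face $t$ of a double
  fan, so~(\ref{eq:slack}) holds for it.

  The patch $R-Y$ is homeomorphic to $R$, so $B-Y$ is connected. Leave
  free those of its sides that face an outer face. We claim that $B-Y$
  has a solution for some $c$. If it has a free side, this is
  Lemma~\ref{lem:tools}(a). If it has no free side but has an old
  boundary side, this is Lemma~\ref{lem:tools}(c). In the remaining case
  its whole boundary is the rim. It is then not a disk: a disk has no
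  loop, hence no passive interior vertex, so $B-Y$ would be equal to
  $R-Y$. Thus $B-Y$ has positive genus and Lemma~\ref{lem:tools}(d)
  applies.

  Finally, label the outer faces one after the other
  using~(\ref{eq:slack}). This gives a solution of $B$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:nochord}
The patch $B$ has no chord, that is, $B=R$.
\end{lemma}

\begin{proof}
  Suppose that two sides $e$ and $e'$ of $R$ are glued in $B$. They are
  not consecutive. Otherwise their common vertex would be a passive
  interior vertex of $B$ incident to only one end of a chord, whereas
  such a vertex carries a loop. In particular $R$ is not a face. Take an
  admissible double fan $M$ at $e$, and let $t$ be the face on $e$. Then
  $B-(M\cup\{t\})$ is connected and contains $e'$. By
  Lemma~\ref{lem:tools}(a) it has a solution with $e'$ free, and
  by~(\ref{eq:slack}) this solution extends to $t$, a contradiction.
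\end{proof}

\begin{lemma}
\label{lem:slopes}
The slopes of $B$ are all equal to $0$ or all equal to $2$.
\end{lemma}

\begin{proof}
  Suppose first that $B$ is a face, with sides $e_0,e_1,e_2$ in this
  order. Its labelings give label $r+i$ to $e_i$, for
  $r\in\mathbb{Z}_3$. So it is blocked exactly when $i\mapsto a(e_i)-i$
  is a permutation of $\mathbb{Z}_3$. The permutations are the maps
  $i\mapsto b\pm i$, and they give constant slope $2$ or $0$.

  Suppose now that $B$ is not a face. Its graph is simple, so there is
  an open fan at each boundary vertex. Let $p,u,w$ be consecutive
  boundary vertices. We remove either the open fan at $u$, or the double
  fan at $uw$ together with its face $t$, which is labeled
  by~(\ref{eq:slack}). Let $e$ be the last boundary side removed, and
  put
  $$\alpha=c-a(pu),\qquad \beta=a(e)-c.$$
  Then $\alpha+\beta$ equals $\tau(u)$ for the open fan, and
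  $\tau(u)+\tau(w)$ for the double fan. By~(\ref{eq:sides}), the value
  $c$ is admissible exactly when $\alpha,\beta\in\{0,1\}$. For such a
  value, what remains is a blocked disk $B'$. In $B'$ the vertex $p$ has
  slope $\tau(p)+\alpha$, and the inner vertices of the link have
  slope~$0$.

  Consider the open fan. Since $p$ and $u$ have only one common
  neighbor, $p$ is incident to no chord of $B'$. So
  Lemma~\ref{lem:tools}(b) gives
  \begin{equation}
  \label{eq:open}
  \tau(p)+\alpha\neq 1\quad\text{whenever }\alpha\in\{0,1\}
  \text{ and }\tau(u)-\alpha\in\{0,1\}.
  \end{equation}
  Taking $\alpha=1$, we see that $\tau(u)\neq 0$ implies
  $\tau(p)\neq 0$. So either all slopes are $0$ or none is. Assume that
  none is, and suppose that $\tau(p)=1$ for some $p$. Taking $\alpha=0$
  in~(\ref{eq:open}) shows that $\tau(u)=2$. Hence
  $\tau(u)+\tau(w)\in\{0,1\}$, and we can remove the double fan with
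  $\alpha=0$.

  Now $p$ has slope $1$ in $B'$. By Lemma~\ref{lem:tools}(e), at least
  two cells of $B'$ containing $p$ have value $2$. Root the tree
  $\Gamma(B')$ at the cell containing the boundary side that enters $p$.
  Each chord at $p$ ends at an inner vertex of the link. So some cell of
  value $2$ lies in a disk $\Delta$ bounded by such a chord $py$ and by
  the part of the link between $p$ and $y$. Among the cells of value $2$
  in $\Delta$, let $D$ be one farthest from the root. Let $z$ be a
  boundary vertex of $D$ that is not on the chord joining $D$ to its
  parent. All other cells containing $z$ are descendants of $D$, so $z$
  has slope $2$. For the same reason $z\neq p$. So $z$ is an inner
  vertex of the link and has slope $0$, a contradiction.
\end{proof}

By Lemmas~\ref{lem:onecell} to~\ref{lem:slopes}, the patch $B$ satisfies
(i), (ii) and (iii). This proves Theorem~\ref{th:blocked}, and
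Lemma~\ref{lem:tools} now holds for all patches of a reduced
triangulation.

\section{From patches to triangulations}
\label{sec:main}

In this section we prove our main result.

\begin{theorem}
\label{th:main}
Every triangulation of an orientable surface of genus $g\geq 1$ has a
Schnyder wood.
\end{theorem}

Let $G$ be a counterexample with as few faces as possible, over all
genera, and let $G^*$ be its dual. By Theorem~\ref{th:torus} we have
$g\geq 2$. By Lemma~\ref{lem:jumps}, no proper labeling of $G$ satisfies
all vertices.

\begin{lemma}
\label{lem:reduced}
The triangulation $G$ is reduced.
\end{lemma}

\begin{proof}
  Consider a disk with three sides that is not a face. By
  Lemma~\ref{lem:disk} it is a simple plane triangulation. Replace it by
  one face and label the resulting triangulation by minimality. Then
  label the disk by Theorem~\ref{th:plane}, giving each of its three
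  outer vertices the label it has in that face. The labels of the three
  sides are unchanged, so $G$ has a Schnyder wood, a contradiction.
\end{proof}

So Lemma~\ref{lem:tools} applies. By part~(d), a patch of positive genus
has a solution for every constraint.

\begin{lemma}
\label{lem:connected}
The graph $G^*$ is simple and $3$-connected.
\end{lemma}

\begin{proof}
  The graph $G^*$ is cubic and has $2n+4g-4\geq 6$ vertices, so it is
  enough to show that it is $3$-edge-connected. The edges of $G$ dual to
  a cut form a subgraph with even degrees. So a cut of size at most two
  corresponds to one loop, to two loops, or to two edges joining the
  same two distinct vertices.

  A bridge of $G^*$ splits $G$ into two patches with one boundary side
  each. They have positive genus by Lemma~\ref{lem:disk}, so we can
  label one and then the other. Their boundary vertex carries a loop, so
  this gives a Schnyder wood. Hence $G^*$ has no bridge.

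  Suppose that $G^*$ has a cut of size two. Let $W$ be a smallest set of
  faces that is one side of such a cut, and let $W'$ be its complement.
  Both are patches with two boundary sides.

  Suppose first that the two edges are loops. Neither patch is a disk,
  and they are not both annuli since $g\geq 2$. So one of them has
  positive genus. Label the other one by Lemma~\ref{lem:tools}(a), and
  then this one. The boundary vertices carry loops, so this gives a
  Schnyder wood.

  Suppose now that the two edges join distinct vertices $u$ and $v$.
  Then $W$ and $W'$ each have one boundary component and positive genus.
  Glue the two sides of $W$ together to get a map $G'$. By the choice of
  $W$, the dual of $G'$ has no cut of size at most two. A contractible
  loop or a pair of homotopic edges would give such a cut, so $G'$ is a
  triangulation. By minimality it has a Schnyder wood. This gives a
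  proper labeling of $W$ that satisfies all its vertices, including $u$
  and $v$. It extends to $W'$, a contradiction.
\end{proof}

Since $g>0$, the faces of $G^*$ do not generate its cycle space. So by
Theorem~\ref{th:tutte} there is an induced cycle $Z$ of $G^*$ that is
not a face and such that $G^*-Z$ is connected. Glue the corresponding
faces of $G$ along the edges dual to those of $Z$. As $Z$ is not a face,
the resulting patch $A$ has no interior vertex. So it is an annulus
whose interior edges join its two boundary components. We call these
edges \emph{rungs}. Consecutive rungs share a vertex. The vertices of
$A$ incident to at least two rungs form a cycle $K$ of rungs,
alternating between the two boundary components. Each other vertex of
$A$ is joined to $K$ by its only rung.

\begin{lemma}
\label{lem:annulus}
Consider an orientation of the rungs in which all vertices of one
boundary component of $A$ have outdegree one. Then $A$ has a proper
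labeling in which each rung has jump $1$ at its tail and $0$ at its
head.
\end{lemma}

\begin{proof}
  Follow this boundary component backward, turning counterclockwise
  around each of its vertices, and label the faces as they are met
  according to the prescribed jumps. The angle label increases by one
  around each vertex, and decreases by one from the head to the tail of
  each boundary side. So the labeling closes up. By
  Lemma~\ref{lem:jumps}, it is proper and has the required jumps at the
  other ends of the rungs.
\end{proof}

Orienting $K$ cyclically, in either direction, and the other rungs
toward $K$ gives outdegree one to all vertices of $A$. We call these two
orientations \emph{regular}. A vertex of $A$ is \emph{spare} if the
corresponding vertex of $G$ has another copy in $A$ or carries a loop.

\begin{lemma}
\label{lem:spare}
The annulus $A$ has a spare vertex.
\end{lemma}

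\begin{proof}
  Otherwise $A$ is embedded in the surface. Its complement is connected,
  so it is a patch of genus $g-1\geq 1$. A regular orientation gives a
  labeling of $A$ that satisfies all its vertices. This labeling extends
  to the complement, a contradiction.
\end{proof}

Both boundary components of $A$ meet $K$. So one of them contains a walk
$x_0,\ldots,x_k$ along consecutive sides, with $k\geq 1$, such that
$x_0$ is on $K$, the vertex $x_k$ is spare, and $x_1,\ldots,x_{k-1}$ are
neither spare nor on $K$. We allow $x_0=x_k$. Let $F$ be the set of the
$k$ faces of $A$ along this walk. They are consecutive around a vertex
$p$ of the other boundary component. Let $r_0,\ldots,r_k$ be their
rungs, where $r_i$ joins $p$ to $x_i$. The rung $r_0$ belongs to $K$.

Take the regular orientation in which $r_0$ leaves $p$. Then
$r_1,\ldots,r_k$ enter $p$. Reverse $r_0$ and $r_k$. All vertices on the
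boundary component of $p$ still have outdegree one, so
Lemma~\ref{lem:annulus} gives a labeling of $A$. Keep it only on
$P=A-F$. As $Z$ is induced, it is proper on all edges of $G$ with both
sides in $P$.

\begin{lemma}
\label{lem:start}
Every vertex of $G$ incident to $P$ is satisfied by the labeling of $P$
or carries a loop. Moreover the other faces of $G$ form a patch $B$ that
has a solution for the constraint given by $P$.
\end{lemma}

\begin{proof}
  Each vertex of $A$ other than $p,x_1,\ldots,x_k$ has an outgoing rung
  different from $r_0,\ldots,r_k$, so it is satisfied in $P$. The jumps
  of $r_0,\ldots,r_k$ at $p$ add up to one. So, counterclockwise around
  $p$, the angles just before and just after $F$ have labels $c$ and
  $c+1$ for some $c$, and $p$ is satisfied too. The vertex of $G$
  corresponding to $x_k$ carries a loop or has another copy in $A$. This
  copy is spare, so it is not among $x_1,\ldots,x_{k-1}$, and it is
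  satisfied. Finally, $x_1,\ldots,x_{k-1}$ are not spare, so the
  corresponding vertices of $G$ are not incident to $P$. This proves the
  first statement.

  Each face of $F$ is adjacent to the connected graph $G^*-Z$, so $B$ is
  a patch. The angles of $F$ at $p$ form a boundary vertex of $B$. It is
  incident to no chord, because $x_1,\ldots,x_{k-1}$ are active in $B$.
  By~(\ref{eq:sides}), the label forbidden on its leaving side is $c+1$,
  and the label forbidden on its entering side is $(c+1)+2=c$. So its
  slope is $1$, and $B$ is not blocked by Lemma~\ref{lem:tools}(b).
\end{proof}

Lemma~\ref{lem:start} gives a proper labeling of $G$ that satisfies all
vertices. This contradiction proves Theorem~\ref{th:main}.

\section{General maps}
\label{sec:maps}

For an arbitrary map of positive genus, a Schnyder wood is equivalent to
a labeling of the angles by $\mathbb{Z}_3$ with the following two
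properties~\cite{GKL15}:
\begin{itemize}
\item Counterclockwise around each vertex and each face, the labels form
  $3k$ non-empty intervals with values $0,1,2,\ldots,0,1,2$, where
  $k\geq 1$ may depend on the vertex or face.
\item The four labels around an edge are either all equal, or of the
  form $i-1,i,i,i+1$ in clockwise order.
\end{itemize}
A map is \emph{essentially $3$-connected} if its lift to the universal
cover is $3$-connected. It is shown in~\cite{GKL15} that this condition
is necessary for a Schnyder wood to exist. It is sufficient on the
torus~\cite{GL13}, and \cite[Conjecture~2.15]{GKL15} states that it is
sufficient in every genus.

\begin{theorem}
\label{th:maps}
For every $g\geq 2$, there is a simple and essentially $3$-connected map
of genus $g$ with no Schnyder wood.
\end{theorem}

The proof uses the count of label changes by which it is shown
in~\cite{GKL15} that edges with four equal labels are sometimes needed.
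The new point is that triangular faces rule out such edges.

\medskip

\begin{proof}
  Take a $3\times(2g+1)\times 1$ block of unit cubes, and remove from
  its middle row the $g$ cubes in even position. The boundary of this
  solid is a quadrangulation of genus $g$ with vertex degrees $3$, $4$
  and $5$. Shrink its squares, so that each edge opens into a quadrangle
  and each vertex of degree $d$ into a face of size $d$. The vertices of
  the new map correspond to the angles of the old one. In the quadrangle
  coming from an edge $uv$, add the diagonal joining the angle at $u$ on
  the left of $uv$ to the angle at $v$ on the left of $vu$. In the
  resulting simple map $G$, all vertices have degree five, all faces
  have size at most five, and every edge is incident to a triangle.

  The faces of $G$ are bounded by cycles, and two faces that meet share
  exactly one vertex or exactly one edge. So the faces around any vertex
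  $x$ form a disk whose boundary is a cycle through all neighbors of
  $x$. The same holds in the universal cover. There, the neighbors of
  $x$ remain connected after deleting $x$ and any other vertex, so $x$
  is in no minimal separating set of size at most two. Hence $G$ is
  essentially $3$-connected.

  Suppose that $G$ has a Schnyder wood. Since degrees and face sizes are
  less than six, the label changes exactly three times around each
  vertex and each face. The three angles of a triangle have distinct
  labels, so no edge has four equal labels, and the label changes
  exactly three times around each edge. The pairs of consecutive angles
  around edges are exactly the pairs of consecutive angles around
  vertices and faces. Thus $3n+3f=3m$, which contradicts $n-m+f=2-2g$.
\end{proof}

\section{Oriented cycles in the dual}
\label{sec:dual}

An orientation of a map gives an orientation of its dual, in which each
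dual edge crosses its primal edge from left to right. The toroidal
encoding of~\cite{DGL15} relies on Schnyder woods whose dual has no
oriented non-contractible cycle. With higher genus in view,
\cite[Conjecture~1]{DGL15} states that every triangulation of positive
genus has an orientation with this property whose outdegrees are
positive multiples of three. Theorem~\ref{th:main} provides the
outdegrees, but the condition on the dual cannot be added.

\begin{theorem}
\label{th:dual}
For every $g\geq 3$, there is a triangulation of genus $g$ such that
every orientation with all outdegrees divisible by three has an oriented
non-contractible cycle in its dual.
\end{theorem}

\begin{proof}
  Write $g=g_0+g_1+g_2$ with all $g_i\geq 1$. Draw a triangle
  $z_0z_1z_2$ on the sphere and double its three edges. In the face of
  size two between $z_i$ and $z_{i+1}$, draw a loop at $z_i$. This loop
  splits the face into a triangle and a face of size one. Replace the
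  latter by a surface of genus $g_i$ with one boundary component, made
  from a polygon with $4g_i+1$ sides by the usual gluing of $4g_i$ of
  them. Triangulate the polygon by diagonals. All its corners are
  identified with $z_i$, which now carries $2g_i+1+(4g_i-2)=6g_i-1$
  loops and four other edges.

  The resulting map has genus $g$, faces of size three, and minimum
  degree at least $14$. In a triangulated disk, Euler's formula gives
  $$\sum_{v\text{ interior}}(6-\deg v)+\sum_{v\text{ on the
      boundary}}(4-\deg v)=6.$$
  For a disk of the universal cover bounded by at most two edges, the
  left-hand side would be at most four. So the universal cover is simple
  and the map is a triangulation.

  Consider an orientation with outdegrees divisible by three. Each loop
  contributes one to the outdegree of its vertex. So either one or four
  of the four other edges at $z_i$ leave $z_i$. There are six such edges
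  in total, so at some $z_i$ all four are outgoing. Their duals form an
  oriented cycle of length four. It separates the surface into parts of
  genus $g_i\geq 1$ and $g-g_i\geq 2$, so it is not contractible.
\end{proof}

These examples use loops, which the conjecture allows. We do not know
whether it holds in genus two, or for simple triangulations. It is also
open whether the Schnyder woods of Theorem~\ref{th:main} can be computed
in linear time, as they can on the torus~\cite{DGL15,CFKP25}.

\end{document}
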